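# Range corrections to the energies and widths of Efimov resonances at the three-boson threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Efimov trimer that crosses the three-boson threshold at the negative scattering length $a_n^-$ becomes a resonance. Its energy is linear in the detuning and its width is quadratic. The two coefficients have been known analytically only for zero-range forces, while finite-range effects have been described by fits. Here both are derived through first order in the range, with error estimates, for a class of separable and two-channel forces. The width law is $\Gamma=11.13\,(1+0.179\,r_s/|a_n^-|)\,m(a_n^-E^R)^2/\hbar^2$, where $r_s$ is the effective range. It involves neither the level number nor a three-body parameter. The slope of the energy needs one more input, the displacement of $a_n^-$ from the geometric Efimov sequence. All constants are given by elementary functions and one elementary integral.

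## I. Introduction

In 1970 Efimov predicted a geometric series of three-boson bound states at large two-body scattering length $a$ [1]. When the attraction is reduced, the $n$-th trimer reaches the free-particle threshold at $a=a_n^-<0$ and continues as a resonance with complex energy $E^R_n-i\Gamma_n/2$. Its trajectory has been computed numerically by several methods [2–5].

Deltuva [4] determined the dimensionless energy and width,

$$\varepsilon_n=E^R_n\,m(a_n^-)^2/\hbar^2,\qquad \gamma_n=\Gamma_n\,m(a_n^-)^2/\hbar^2,$$

as functions of $x_a=a_n^-/a-1$, and fitted them by $c_1^\varepsilon x_a-c_2^\varepsilon x_a^2$ and $2c_1^\gamma x_a^{3/2}$. He found sizable finite-range effects. His formulas for them in terms of the effective range $r_s$ are specific to one force model. He also observed an empirical correlation of the fit coefficients with $k_n^u|a_n^-|$, where $k_n^u$ is the binding momentum at unitarity.

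Close to the threshold the width is quadratic in the energy, because the pole equation contains a term $E^2\ln(-E)$ [6,7]. The most complete treatment is the recent one by Wang [8]. For zero-range forces, and under matching assumptions, it gives the threshold expansion to high order, beginning with $\varepsilon_n=0.98349\,x_a$ and $\gamma_n=10.766\,x_a^2$. Range corrections have been derived in effective field theory for the positions of Efimov features such as $a_n^-$ [9,10]. They appear not to have been derived for the resonance parameters, although the accessible levels are those most affected by the range.

The present work obtains these corrections analytically, for a class of forces that contains all separable potentials of Ref. [4]. The zero-range coefficients follow as a limit, without a matching assumption.

Section II derives the threshold law at arbitrary range and the required wave functions. Section III contains the closed formulas, their proof and a comparison with earlier work. Section IV gives the summary.

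## II. Theory

### Three-boson equation

Units with $\hbar=m=1$ are used, and $\alpha=-1/a>0$. The $S$-wave two-boson transition matrix at pair energy $-q^2$ is taken as $-(2/\pi)\,g(p)g(p')/[\alpha+d(q)]$, with

$$d(q)=Rq^2+\frac2\pi\int_0^\infty dp\,\frac{g(p)^2q^2}{p^2+q^2}.\tag{1}$$

Two families of forces are considered.

- The form factor is $g(p)=\Pi(p^2)e^{-p^2/\Lambda^2}$, with a real polynomial $\Pi$, $\Pi(0)=1$, and $R\ge0$. This includes the separable potentials of Ref. [4] and the Gaussian two-channel model [11].
- The form factor is $g=1$, with $R>0$. This is the narrow-resonance model [12].

Both $g$ and $R$ are kept fixed when $a$ varies, and their range is the unit of length. The symbol $\lesssim$ denotes a bound on the modulus up to a constant factor. Equation (1) implies $d(q)\gtrsim\min(q,1)$ and

$$\frac{\partial d}{\partial(q^2)}-\frac1{2q}-\varrho\lesssim\min(q,1),\qquad \varrho=R-\frac2\pi\int_0^\infty dp\,\frac{1-g^2}{p^2}.\tag{2}$$

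The effective range is $r_s=-2\varrho+O(\alpha)$. The expansion parameter will be

$$\zeta=\varrho\alpha=\frac{r_s}{2a}+O(\alpha^2).$$

A $0^+$ pole of the three-boson transition operators at $E=-\kappa^2$ corresponds to a radial solution of the Faddeev equation $Q(\kappa)F=\alpha F$. Here

$$Q(\kappa)=X_\kappa-d\Big(\sqrt{\kappa^2+\tfrac34k^2}\Big),\qquad 
X_\kappa F(k)=\int\frac{d^3k'}{\pi^2}\,\frac{g(p)g(p')}{H+\kappa^2}F(k'),\tag{3}$$

with $p=|\mathbf k/2+\mathbf k'|$, $p'=|\mathbf k+\mathbf k'/2|$ and $H=k^2+k'^2+\mathbf k\cdot\mathbf k'$.

The operator $X_0(1+d)^{-1}$ is Hilbert–Schmidt on $L^2(\mathbb R^3)$. Thus $Q(0)$ is self-adjoint and its positive spectrum is discrete. Its positive eigenvalues are the thresholds $\alpha_n=1/|a_n^-|$, whose accumulation at zero is the Efimov effect.

Let $F$ be a real eigenfunction. The Schwarz inequality gives $X_0F\lesssim k^{-1/2}$. Iterating $F=X_0F/(\alpha_n+d)$ then gives $F=F(0)+O(k)$ at small $k$ and $F=O(k^{-4})$ at large $k$.

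### The pole near the threshold

Consider a simple eigenvalue $\alpha_n$. Rotate the momenta by a small fixed angle, $k\to ke^{-i\phi}$. The eigenvalue remains isolated and $F$ continues analytically [13]. For small $\kappa$ the rotated $Q(\kappa)$ is analytic in $-2\phi<\arg E<2\pi-2\phi$, which includes the adjacent part of the unphysical sheet.

On closed subsectors $|He^{-2i\phi}+\kappa^2|\gtrsim H+|\kappa|^2$. Consequently $\delta Q=Q(\kappa)-Q(0)$ satisfies

$$\|\delta Q\|=O(|\kappa|),\qquad \|\delta Q\,F-\kappa^2Q'F\|=O(|\kappa|^{5/2}),$$

where $Q'=\partial Q/\partial(\kappa^2)$ at $\kappa=0$. The first estimate follows from the Hilbert–Schmidt norm of $X_\kappa-X_0$ and from Eq. (2). For the second, $Q'F\lesssim1/k$ near $k=0$ is square integrable, and the difference there is $\lesssim|\kappa|^4/[k(k+|\kappa|)^2]$. Hence the second and higher orders of perturbation theory for the eigenvalue sum to $\mathrm{const}\times\kappa^4+O(|\kappa|^{9/2})$.

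For the first order, define $\Phi=\sum_{i=1}^3F(k_i)g(p_i)$, where $p_i$ is the relative momentum of the pair with spectator $i$. Equations (1) and (3) give

$$-(F,\delta Q\,F)=R\kappa^2\|F\|^2+\frac1{6\pi^2}\int d^3k\,d^3k'\,\frac{\kappa^2\,\Phi^2}{H(H+\kappa^2)}.$$

The volume between $H$ and $H+dH$ is $(4\pi^3/3\sqrt3)H^2dH$, and $\Phi=3F(0)+O(\sqrt H)$. Therefore

$$-(F,\delta Q\,F)=N\kappa^2+\frac{2\pi}{\sqrt3}F(0)^2\kappa^4\ln\kappa^2+\mathrm{const}\times\kappa^4+O(|\kappa|^5).$$

The coefficient $N$ is proportional to the squared norm of the trimer wave function, and is positive:

$$N=\int d^3k\,F^2\frac{\partial d}{\partial(q^2)}+\int\frac{d^3k\,d^3k'}{\pi^2}\,\frac{g(p)g(p')F(k)F(k')}{H^2}.\tag{4}$$

From here on $q=\sqrt3k/2$. Define

$$S_n=\frac{\|F\|^2}{\alpha_nN},\qquad G_n=\frac{4\pi^2}{\sqrt3}\,\frac{\alpha_n^2F(0)^2}{N}.\tag{5}$$

With $\hat E=E/\alpha_n^2$, the pole equation reads

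$$S_nx_a=\hat E-\frac{G_n}{2\pi}\hat E^2\ln(-\hat E)+c_n\hat E^2+O(|\hat E|^{9/4}).$$

The constant $c_n$ is real, because $Q(\kappa)$ is self-adjoint for $\kappa>0$. For small $x_a>0$, Rouché's theorem gives exactly one root near zero in $|\arg\hat E|<\phi$. There $\ln(-\hat E)=\ln\hat E-i\pi$, so

$$\varepsilon_n=S_nx_a+\frac{G_nS_n^2}{2\pi}x_a^2\ln x_a+O(x_a^2),\qquad \gamma_n=G_n\varepsilon_n^2+O(x_a^{9/4}).\tag{6}$$

This has the form expected from Refs. [6–8], and it holds for any range. It remains to calculate $S_n$ and $G_n$.

### Threshold equation in Mellin space

In the rest of the paper $\alpha=\alpha_n$ is small, and constants do not depend on $n$. The exponents $\sigma\in(1,2)$ and $\tau\in(0,1)$ are arbitrary, and constants may depend on them.

Put $t=q/\alpha$ and $\psi=t^2F$. The threshold equation becomes

$$\Big(\frac1t+\frac{d(q)}q\Big)\psi=\mathcal X\psi,\qquad \mathcal X\psi=qX_0(\psi/q^2).\tag{7}$$

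The kernel of $\mathcal X$ is continuous and symmetric with respect to $dq/q$. It is bounded by a multiple of its $g=1$ form $K(t/t')$, where

$$K(y)=\frac b2\ln\frac{1+y+y^2}{1-y+y^2},\qquad b=\frac8{\sqrt3\,\pi}.$$

Let $\psi_{\max}=\sup|\psi|$. Three iterations of $|\psi|\le t|\mathcal X\psi|$ give

$$\psi\lesssim\psi_{\max}\min(t^2,1),\qquad F(0)\lesssim\psi_{\max}.\tag{8}$$

Subtracting from the Faddeev equation its value at $k=0$ gives

$$L\psi+\psi/t-F(0)\,t+\zeta t\psi=\mathcal E,\tag{9}$$

where

$$L\psi=\psi-\int\frac{dt'}{t'}\Big[K(t/t')-b\frac t{t'}\Big]\psi(t'),$$

$$\mathcal E=\Big(1+\varrho q-\frac dq\Big)\psi+\frac q{\pi^2}\int d^3k'\,[Z(\mathbf k,\mathbf k')-Z(0,\mathbf k')]\frac{\psi(q')}{q'^2},$$

and $Z=[g(p)g(p')-1]/H$.

The function $Z$ is $\lesssim1/(1+k'^2)$, and its second derivatives are $\lesssim1/H$. For $k'>2k$ the linear term in $\mathbf k$ vanishes on angular averaging, so the averaged bracket is $\lesssim k^2/k'^2$. Splitting the integral at $k'=2k$ and using Eq. (2) gives

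$$\mathcal E\lesssim\psi_{\max}\,q\min(q,1).\tag{10}$$

Define the Mellin transform, the weighted norms and a pairing by

$$\hat f(\nu)=\int_0^\infty f\,t^{-\nu}\frac{dt}t,\qquad \|f\|_\lambda^2=\int_0^\infty|f|^2t^{-2\lambda}\frac{dt}t,\qquad\langle f,h\rangle=\int_0^\infty fh\,\frac{dt}{t^2}.$$

The norm $\alpha^{-\lambda}\|f\|_\lambda$ is the same integral written in the variable $q$.

For $1<\mathrm{Re}\,\nu<3$ the operator $L$ multiplies $\hat f$ by

$$L(\nu)=1-\frac8{\sqrt3}\,\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)}.\tag{11}$$

This function is even. In $|\mathrm{Re}\,\nu|<4$ its only zeros are the simple zeros $\pm is_0$, with $s_0=1.00624$, and its only poles are $\pm1$ and $\pm3$ [14]. Furthermore,

$$L(\nu)\simeq\frac b{\nu-1}\ \text{ near }\nu=1,\qquad v\equiv-L(0)=\frac{4\pi}{3\sqrt3}-1.$$

The strip $|\mathrm{Re}\,\nu|<2$ contains two zeros and two poles. By evenness, $L$ has winding number zero along $\mathrm{Re}\,\nu=2$. Thus $\ln L$ is analytic in $1<\mathrm{Re}\,\nu<3$ and decays exponentially at $\pm i\infty$. Define

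$$\ln C(\nu)=\mathrm{const}+\frac1{2i}\int d\mu\,\ln L(\mu)\cot\pi(\mu-\nu),\qquad C(2)=1,$$

where the vertical contour lies in that strip and $0<\mathrm{Re}(\nu-\mu)<1$. The residue theorem gives $C(\nu+1)=L(\nu)C(\nu)$. Both $C$ and $1/C$ are analytic and bounded on closed substrips of $1<\mathrm{Re}\,\nu<4$.

If $\hat f=C\hat\chi$, the transform of $(L+1/t)f$ is $C(\nu+1)$ times the transform of $(1+1/t)\chi$. The equation $(L+1/t)f=h$ is therefore solved by a division. By Parseval's identity, it has a unique solution with finite norms $\|f\|_\sigma$ and $\|f\|_{\sigma+1}$, and

$$\|f\|_\sigma+\|f\|_{\sigma+1}\lesssim\|h\|_\sigma.\tag{12}$$

### Zeroth and first order in the range

Let $\psi_0$ have the transform $\varphi_0=-\pi C(\nu)/\sin\pi\nu$ in $1<\mathrm{Re}\,\nu<2$. Then $\psi_0=t^2+O(t^{2+\tau})$ at small $t$, and $L\psi_0+\psi_0/t=t$. This is the zero-range solution of Gogolin, Mora and Egger [14].

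Let $\psi_1$ solve $(L+1/t)\psi_1=-t\psi_0$. Its transform is

$$\varphi_1(\nu)=-C(\nu)\int\frac{d\mu}{2i}\,\frac{\varphi_0(\mu-1)}{C(\mu+1)\sin\pi(\nu-\mu)},$$

with the same contour as above. It is analytic in $1<\mathrm{Re}\,\nu<4$.

Both transforms decay exponentially along vertical lines. They are continued to the left by

$$L(\nu)\varphi_0(\nu)=-\varphi_0(\nu+1),\qquad L(\nu)\varphi_1(\nu)=-\varphi_1(\nu+1)-\varphi_0(\nu-1).\tag{13}$$

In $-1\le\mathrm{Re}\,\nu<2$, the poles of $\varphi_0$ are simple and lie at $\pm is_0$ and $-1\pm is_0$. In $0\le\mathrm{Re}\,\nu<4$, $\varphi_1$ has simple poles at $1\pm is_0$ and poles of order at most two at $\pm is_0$. Using the poles of $L$ at $\pm1$ in Eq. (13) gives

$$\varphi_0(1)=\frac1b,\quad\varphi_0(0)=\frac1{bv},\quad\varphi_0(-1)=\varphi_1(1)=\varphi_1(0)=0.\tag{14}$$

Let $A$ be the residue of $\varphi_0$ at $is_0$. At large $t$,

$$\psi_0=\omega+O(t^{-\tau}),\qquad\psi_1=t\omega_1+O(t^\tau),$$

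where $\omega=2\,\mathrm{Re}(At^{is_0})$ and $\omega_1=-2\,\mathrm{Re}[At^{is_0}/L(1+is_0)]$.

The observables will involve $\varphi_1$ only through the Casoratian (discrete Wronskian) of $\varphi=\varphi_0+\zeta\varphi_1$,

$$\varphi(\nu)\varphi(1-\nu)-\zeta\varphi(\nu-1)\varphi(-\nu)=W_0+\zeta W_1+O(\zeta^2).$$

Through first order, $L(\nu)\varphi(\nu)+\varphi(\nu+1)+\zeta\varphi(\nu-1)=0$. Multiply this by $\varphi(-\nu)$ and subtract the same identity with $\nu\to-\nu$. The result shows that $W_0$ and $W_1$ have period one.

They are also symmetric under $\nu\to1-\nu$, and they vanish at $\pm i\infty$. Modulo integers their only poles are $\pm is_0$, of order one for $W_0$ and at most two for $W_1$. By Liouville's theorem they are polynomials of these degrees, without constant term, in $1/(\cosh2\pi s_0-\cos2\pi\nu)$.

Equation (14) gives $W_0(0)=1/(b^2v)$ and $W_1(0)=0$. Near $is_0$, the double poles of $\varphi_0(\nu)\varphi_1(1-\nu)$ and $\varphi_0(\nu-1)\varphi_0(-\nu)$ cancel in $W_1$ by Eq. (13). This leaves $W_1/W_0\simeq\varphi_1/\varphi_0\simeq is_1/(\nu-is_0)$, with

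$$s_1=\frac{2\,\mathrm{Re}[1/L(1+is_0)]}{dL(is)/ds\,|_{s=s_0}}=0.7057.\tag{15}$$

These conditions determine both functions. With $s_\zeta=s_0+s_1\zeta$,

$$W_0+\zeta W_1=\frac1{b^2v}\,\frac{\cosh2\pi s_\zeta-1}{\cosh2\pi s_\zeta-\cos2\pi\nu}+O(\zeta^2).\tag{16}$$

### Bound on the remainder

Write $u=\psi-F(0)\psi_0$ and $\rho=u-\zeta F(0)\psi_1$. Equation (9) gives $(L+1/t)\rho=\mathcal E-\zeta tu$. Since $u=O(t^{2+\tau})$ at small $t$, the norms in Eq. (12) are finite. Equations (10) and (12) then give

$$\|\rho\|_\sigma\lesssim\psi_{\max}\alpha^\sigma+\alpha\|u\|_{\sigma-1}.$$

Split the last norm at $t=T$. Use $\psi_1\lesssim t$ below $T$ and $u\lesssim\psi_{\max}$ above it:

$$\|u\|_{\sigma-1}\lesssim T\|\rho\|_\sigma+\psi_{\max}\big(\alpha T^{2-\sigma}+T^{1-\sigma}\big).$$

Choosing $\alpha T$ to be a sufficiently small constant absorbs the term with $\rho$. Hence

$$\|\rho\|_\sigma\lesssim\psi_{\max}\alpha^\sigma,\qquad\|u\|_\tau\lesssim\psi_{\max}\alpha^\tau,\qquad\|u\|_\sigma\lesssim\psi_{\max}\alpha.\tag{17}$$

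It remains to bound $\psi_{\max}$ by $|F(0)|$. Normalize $\psi_{\max}=1$ and regard $\psi$ as a function of $q$. By Eq. (7), the threshold functions are equicontinuous on compact subsets of $(0,\infty)$ and are $\lesssim1/q$ for $q>1$. Every sequence of levels therefore has a subsequence that converges locally uniformly.

The limit $z$ is bounded and solves $(d/q)z=\mathcal Xz$. Multiplying Eq. (7) by $z\,dq/q$ and using the symmetry of $\mathcal X$ gives

$$\langle z,\psi\rangle=0\quad\text{for every level.}\tag{18}$$

Suppose that $F(0)\to0$ along such a subsequence. For $q<1$, Eqs. (7) and (17) and the Schwarz inequality give $\psi\lesssim|F(0)|+q^{1/2}$. The maximum of $|\psi|$ thus stays in a compact interval of $q$, so $z\ne0$.

On the other hand, $z$ is now the local limit of $\rho$. By Eq. (17) and Fatou's lemma, $\int z^2q^{-2\sigma}dq/q<\infty$, and hence $\int|z|\,dq/q^2<\infty$. Dominated convergence in Eq. (18) gives $\int z^2dq/q^2=0$, a contradiction.

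Consequently $\psi_{\max}\lesssim|F(0)|$ for all sufficiently high levels. These levels are simple, because a degenerate eigenspace would contain a function with $F(0)=0$. From now on $F(0)=1$, so Eqs. (8) and (17) hold with $\psi_{\max}$ replaced by 1.

## III. Results

Define

$$w(s)=\frac{\cosh2\pi s_\zeta-1}{\cosh2\pi s_\zeta+\cosh2\pi s},\qquad I(\zeta)=\frac{s_\zeta\tanh\pi s_\zeta}{\pi b^2v},$$

$$U(\zeta)=\frac1b-\frac1{2\pi b^2v}\int_{-\infty}^\infty ds\,w(s)\Big[\big|L(\tfrac12+is)\big|^2-2\zeta\Big].\tag{19}$$

**Main result.** For every force defined in Sec. II, the resonances of all sufficiently high levels obey Eq. (6). As $n\to\infty$, for every $\sigma<2$,

$$G_n=\frac{3\pi}{2U(\zeta)}+O(\alpha_n^\sigma),\tag{20}$$

$$S_n=\frac{a_n^-}{\bar a_n}\,\frac{4I(\zeta)}{U(\zeta)}+o(\alpha_n).\tag{21}$$

Here $\zeta=r_s/(2a_n^-)$ to the stated accuracy. The length $\bar a_n$ is the member nearest to $a_n^-$ of the geometric sequence, with ratio $e^{\pi/s_0}$, that the thresholds approach.

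In the proofs, $[\![f]\!]$ denotes $\int f(\tfrac12+is)\,ds/2\pi$, and $I_0=I(0)$. Equation (16) gives

$$[\![W_0+\zeta W_1]\!]=I(\zeta)+O(\zeta^2),\qquad\langle\psi_0,\psi_0\rangle=[\![W_0]\!]=I_0.$$

### The width

In Eq. (4), replace $\partial d/\partial(q^2)$ by $1/(2q)+\varrho$ and $g(p)g(p')$ by 1. Since $F\lesssim\alpha^2/(\alpha+k)^2$ and $g(p)g(p')-1\lesssim\min(H,1)$, the error is $O(\alpha^4\ln\alpha)$.

After the angular integration, the double integral is a convolution in $y=\ln(k/k')$ with kernel $1/(1+2\cosh2y)$. The Fourier transform of this kernel is $(\pi/\sqrt3)\sinh(\pi s/6)/\sinh(\pi s/2)$. It follows that

$$N=\frac{8\pi\alpha^2}{3\sqrt3}\Big[2B(\psi,\psi)+4\zeta\langle\psi,\psi\rangle+O(\alpha^\sigma)\Big],\tag{22}$$

where

$$B(f,h)=\int\frac{d\nu}{2\pi i}\,M(\nu)\hat f(1+\nu)\hat h(1-\nu),\qquad M(\nu)=1+\frac{4\sin(\pi\nu/6)}{\sin(\pi\nu/2)}.$$

The function $M$ is analytic and bounded for $|\mathrm{Re}\,\nu|\le1$. By Eq. (17),

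$$B(\rho,\psi_0)\lesssim\|\rho\|_\sigma\|\psi_0\|_{2-\sigma}\lesssim\alpha^\sigma,\qquad B(u,u)\lesssim\|u\|_{2-\tau}\|u\|_\tau\lesssim\alpha^{1+\tau},$$

and $\langle\psi,\psi\rangle=I_0+O(\alpha^\tau)$. The bracket in Eq. (22) is therefore

$$2B(\psi_0,\psi_0)+4\zeta\,[B(\psi_1,\psi_0)+I_0]+O(\alpha^\sigma).$$

Equation (11) implies the identity

$$2M(\nu)=(1+\nu)L(1+\nu)+(1-\nu)L(1-\nu).$$

Inserting it and using Eq. (13) gives, for $j=0,1$,

$$2B(\psi_j,\psi_0)=-[\![(1+\nu)\varphi_j(2+\nu)\varphi_0(1-\nu)]\!]-[\![(1-\nu)\varphi_j(1+\nu)\varphi_0(2-\nu)]\!]-\tfrac32jI_0.$$

Shift the first contour one unit to the left. Only for $j=0$ is a pole crossed. It lies at $\nu=0$ and contributes $\varphi_0(1)=1/b$. Thus

$$2B(\psi_j,\psi_0)=\frac{\delta_{j0}}b-[\![\varphi_j(1+\nu)\varphi_0(2-\nu)]\!]-\tfrac32jI_0.$$

Let $P(\nu)=L(\nu)L(1-\nu)$, which equals $|L|^2$ on the contour. Another use of Eq. (13) gives

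$$\varphi_0(1+\nu)\varphi_0(2-\nu)=PW_0,$$

$$\varphi_1(1+\nu)\varphi_0(2-\nu)+\varphi_0(1+\nu)\varphi_1(2-\nu)=PW_1-W_0.$$

The two terms on the left of the last equation have equal integrals. The bracket in Eq. (22) becomes

$$\frac1b-[\![P\,(W_0+\zeta W_1)]\!]+2\zeta I_0+O(\alpha^\sigma)=U(\zeta)+O(\alpha^\sigma).$$

Equation (5) now gives Eq. (20). It also gives

$$S_n=\frac{4\langle\psi,\psi\rangle}{U(\zeta)}+O(\alpha^\sigma).\tag{23}$$

### The energy

Unlike $N$, the integral $\langle\psi,\psi\rangle$ receives a first-order contribution from momenta of the order of the inverse range. That contribution is not universal. The orthogonality relation (18) allows it to be traded for the shift of the threshold.

Choose a subsequence along which $\psi\to z$ and $\alpha_n^{-is_0}\to e^{i\vartheta}$. For every level, whether in this subsequence or not, write

$$\alpha_n^{-is_0}=\pm e^{i(\vartheta+\theta_n)},\qquad|\theta_n|\le\pi/2.$$

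Define $\bar a_n$ by $a_n^-/\bar a_n=e^{\theta_n/s_0}$. All $\bar a_n$ then belong to one geometric sequence with ratio $e^{\pi/s_0}$.

Taking the limit in Eq. (17) gives, with the same choice of sign,

$$\pm z=\tilde\omega+\tilde u,\qquad\tilde u=\zeta t\tilde\omega_1+\tilde\rho,\qquad\|\tilde u\|_\tau\lesssim\alpha^\tau,\qquad\|\tilde\rho\|_\sigma\lesssim\alpha^\sigma.$$

Here $\tilde\omega$ and $\tilde\omega_1$ are $\omega$ and $\omega_1$ with $A$ replaced by $Ae^{-i\theta_n}$.

The residue of $W_0$ at $is_0$ is $A\varphi_0(1-is_0)=-iI_0/(2s_0)$. Hence $\langle\tilde\omega,\psi_0\rangle=-(I_0/s_0)\sin\theta_n$, and Eq. (18) becomes

$$\frac{I_0}{s_0}\sin\theta_n=\langle\tilde\omega,u\rangle+\langle\tilde u,\psi_0\rangle+\langle\tilde u,u\rangle.\tag{24}$$

Each term on the right is $O(\alpha^\tau)$. Thus $\theta_n=O(\alpha^\tau)$, and the thresholds do approach the geometric sequence.

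It follows that any other local limit $z'$ of $\pm\psi$ has the same oscillating terms as $z$. Then $\int|z-z'|\,dq/q^2<\infty$. By Eq. (18), $z-z'$ is orthogonal to all threshold functions. By dominated convergence it is orthogonal to both $z$ and $z'$, so it vanishes. The whole sequence $\pm\psi$ therefore converges to $z$. In particular, $u-\tilde u$ and $\rho-\tilde\rho$ tend to zero locally uniformly in $q$.

Subtracting Eq. (24) from $\langle\psi,\psi\rangle=I_0+2\langle\psi_0,u\rangle+\langle u,u\rangle$ gives

$$\langle\psi,\psi\rangle-I_0-\frac{I_0}{s_0}\sin\theta_n=\langle u-\tilde u,u\rangle+\langle\psi_0-\tilde\omega,u\rangle+\langle\psi_0,u-\tilde u\rangle.\tag{25}$$

The three terms on the right are estimated as follows.

1. The first is $\alpha\int(u-\tilde u)u\,dq/q^2=o(\alpha)$. Local convergence controls compact intervals. The bounds with $\tau>1/2$ and $\tau<1/2$ control the two ends.

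2. The second is $\zeta\langle\psi_0-\omega,\psi_1\rangle+o(\alpha)$. Indeed, $\langle\omega-\tilde\omega,u\rangle\lesssim\alpha^{2\tau}$ and $\langle\psi_0-\omega,\rho\rangle\lesssim\|\psi_0-\omega\|_{1-\sigma}\|\rho\|_\sigma\lesssim\alpha^\sigma$.

3. The third is $\zeta\langle\psi_0,\psi_1-t\omega_1\rangle+\langle\psi_0,e\rangle$, where $e=\rho-\tilde\rho+\zeta t(\omega_1-\tilde\omega_1)$. The region $q<1$ contributes at most a constant times $\alpha\int_0^1|\rho-\tilde\rho|\,dq/q^2+\alpha|\theta_n\ln\alpha|$ to $\langle\psi_0,e\rangle$. This is $o(\alpha)$ by local convergence and the bounds with $\sigma>1$. For $q>1$, write $e=u-\tilde u-\zeta(\psi_1-t\omega_1)$. This is $\lesssim q^{1/2}$ and tends to zero locally, so that region also contributes $o(\alpha)$.

Subtracting $\omega$ from $\psi_0$, or $t\omega_1$ from $\psi_1$, amounts to moving the Mellin contour past the corresponding poles. Parseval's identity and Eq. (13) then give

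$$\langle\psi_0-\omega,\psi_1\rangle+\langle\psi_0,\psi_1-t\omega_1\rangle=[\![\varphi_1(\nu+1)\varphi_0(-\nu)+\varphi_1(\nu)\varphi_0(1-\nu)]\!]=[\![W_1]\!].$$

Equation (25) thus yields $\langle\psi,\psi\rangle=I(\zeta)\,e^{\theta_n/s_0}+o(\alpha)$. Together with Eq. (23), this proves Eq. (21).

### Values of the constants

At $\zeta=0$ one has $\int w\,ds=2s_0\tanh\pi s_0=2.0053$. The values of $|L(\tfrac12+is)|^2$ at $s=0,\tfrac14,\dots,\tfrac94$ are

$$5.6701,\ 4.1378,\ 1.9982,\ 0.8799,\ 0.4868,\ 0.4262,\ 0.4908,\ 0.5884,\ 0.6824,\ 0.7612.$$

The integrands are analytic for $|\mathrm{Im}\,s|<1/2$ and decay exponentially. The trapezoidal rule with this step is therefore adequate and can be carried out by hand. It gives

$$\int w\,|L|^2ds=4.947,\qquad\int\frac{\partial w}{\partial s_\zeta}|L|^2ds=1.542.$$

To first order in $\zeta$,

$$U=0.4234\,(1+0.358\,\zeta),\qquad I=0.10410\,(1+0.717\,\zeta).$$

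Two published results express $\bar a_n$ through the binding momentum. The first is the zero-range relation $k_n^u|a_n^-|=1.50763$ [14]. The second is the effective-field-theory result that the spectrum at unitarity has no correction linear in the range [9]. Together they give $\bar a_n=-1.50763/k_n^u$ to the present order. This identification is quoted, and it is not used in the proofs above. The first-order formulas then read

$$G_n=11.13\Big(1+0.179\frac{r_s}{|a_n^-|}\Big),\qquad S_n=0.9835\,\frac{k_n^u|a_n^-|}{1.50763}\Big(1-0.179\frac{r_s}{|a_n^-|}\Big).\tag{26}$$

The two coefficients 0.179 come from different expressions and agree only to the digits shown.

### Comparison with earlier work

At $\zeta=0$ the formulas give $S=0.9835$ and $GS^2=10.77$, which are the zero-range values of Ref. [8]. The ratio $4.947/2.0053=2.467$ agrees with the value $2.4669575$ given there for the corresponding ratio of integrals.

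The first-order calculation has an independent check. The exponent $s_\zeta$ describes a logarithmic running of the three-body phase. Equation (15) gives $s_1/(2s_0)=0.3507$ and $\pi s_1/(2s_0^2)=1.095$. Ji *et al.* [10] found numerically $0.351$ for the running coefficient and $1.095$ for the coefficient of $nr_s$ in the threshold positions.

Equation (26) gives the threshold counterpart of the correlation observed in Ref. [4]. The slope is proportional to $k_n^u|a_n^-|$, with an additional universal term in $r_s/|a_n^-|$. Corrections of the form $nr_s/a_n^-$ enter only through $k_n^u|a_n^-|$, and they cancel in $\gamma_n/\varepsilon_n^2$.

The table applies Eq. (26) to the inputs published in Ref. [4] for the Gaussian potential. Its last column is the fitted $c_1^\varepsilon$ of that work, taken from its range formula and divided by its universal limit.

| $n$ | $r_s/\lvert a_n^-\rvert$ | $k_n^u\lvert a_n^-\rvert$ | $G_n$ | $G_nS_n^2$ | $S_n/S_\infty$ | fit of Ref. [4] |
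|---|---|---|---|---|---|---|
| 0 | 0.372 | 2.0629 | 11.9 | 18.7 | 1.28 | 1.18 |
| 1 | 0.0187 | 1.5642 | 11.17 | 11.55 | 1.034 | 1.035 |
| 2 | 0.000845 | 1.5116 | 11.13 | 10.82 | 1.0025 | 1.0027 |
| $\infty$ | 0 | 1.50763 | 11.13 | 10.77 | 1 | 1 |

The fitted coefficient refers to a finite interval of $x_a$, so the comparison is only indicative. The ground-state row is an extrapolation, since second-order terms need not be small there. For the first excited state, the range increases the coefficient of $x_a^2$ in the width by about 7%, while $\gamma_n/\varepsilon_n^2$ changes by only 0.3%.

Equation (6) also shows that, for the separable potentials of Ref. [4], the width starts as $x_a^2$. The fitted power $x_a^{3/2}$ describes a finite interval only, as Ref. [8] found for zero range.

## IV. Summary

The energy and width of three-boson Efimov resonances near the free-particle threshold were derived for separable and two-channel forces of finite range. The threshold law (6) holds for every simple level. Its coefficients were obtained explicitly through first order in the range, with error estimates for high levels, from a factorization of the zero-energy equation and a periodic Casoratian.

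The relation between width and energy depends only on $a_n^-$ and $r_s$, up to terms of almost second order in the range. The relation between energy and scattering length requires in addition the displacement of the threshold from the geometric sequence. No coefficient is fitted. These formulas extend the zero-range threshold coefficients of Ref. [8] to finite range and, at the threshold, replace the empirical range dependence of Ref. [4].

The results concern the limit $x_a\to0$ at fixed level and do not describe the distant part of the trajectory. The same formulas are expected for local short-range potentials, but the proof covers only the forces of Sec. II.
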